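\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dfd}{d_{dF}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\arraystretch}{1.4}

\title{Walking the Dog in Constant Rounds:\\ Faster Parallel Algorithms for the Discrete Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
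We give deterministic parallel algorithms for the exact discrete Fr\'echet distance between two curves of length $n$.

In the MPC model with $n^\rho$ space per machine, we compute the distance in $O(1)$ rounds and $O(n^{2-\rho+\eps})$ total space, for all constants $0<\eps\le\rho<1$. This answers a question of Barenboim, Filtser, Filtser and Fischer, whose algorithm takes $O(\log n)$ rounds and $O(n^{2+\rho})$ total space. Up to the factor $n^\eps$, our total space is optimal among algorithms that access the points only by evaluating distances.

In the CRCW PRAM model, we compute the distance in $O(\log n)$ rounds and $O(n^2/\log^{2-\eps}n)$ total work, in any fixed dimension. The previous algorithm with $O(\log n)$ rounds needed $n^{2+\Omega(1)}$ work. Our work is within a factor $\log^\eps n$ of the best known sequential bound, and our number of rounds is within a factor $O(\log\log n)$ of optimal.
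\end{abstract}

\section{Introduction}
The \emph{discrete Fr\'echet distance} (DFD) compares two sequences of points while respecting their order. Two pointers move forward through the sequences, one point at a time, and we choose their schedule to minimize the largest distance that ever separates them. It is the discrete counterpart of the dog-leash distance studied by Alt and Godau~\cite{AG95}.

For curves of length $n$, the dynamic program of Eiter and Mannila~\cite{EM94} takes $O(n^2)$ time. Bringmann~\cite{Bri14} showed that a strongly subquadratic algorithm would give an exponential speedup for CNF-SAT, but logarithmic factors can be saved. Agarwal, Ben Avraham, Kaplan and Sharir~\cite{AAKS14} saved nearly one such factor, and nearly two for the decision problem. Chan and Hair~\cite{CH26} recently computed the distance itself in $O(n^2(\log\log n)^2/\log^2n)$ time.

Barenboim, Filtser, Filtser and Fischer~\cite{BFFF26} began a systematic study of the problem in the Parallel Random Access Machine (PRAM) and Massively Parallel Computation (MPC) models. They cut the distance matrix into strips and merge the strips in pairs. This gives $O(\log n/\sigma)$ PRAM rounds with $\tilde O(n^{2+\sigma})$ work, and $O(\log n/\rho^2)$ MPC rounds with local space $n^\rho$ and total space $O(n^{2+\rho})$. They ask whether a constant number of MPC rounds suffices for general curves.

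The decision problem is an instance of reachability in a planar layered digraph. On the PRAM, shortest paths in such a graph of size $N$ take $O(\log N\log\log N)$ rounds and near-linear work~\cite{STV95}. In MPC, Holm and T\v{e}tek~\cite{HT23} and Chang and Zheng~\cite{CZ24} obtained constant-round algorithms for embedded planar graphs, including connectivity and approximate shortest paths. As noted in~\cite{BFFF26}, their techniques do not appear to handle directed reachability.

\subsection{Results and technical ideas}
We answer the question of~\cite{BFFF26} affirmatively, and we improve their main theorem in both models. Tables~\ref{tbl:mpc} and~\ref{tbl:pram} compare the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Rounds & Total space & Reference\\ \hline
$O(\log n/\rho^2)$ & $O(n^{2+\rho})$ & \cite{BFFF26}\\ \hline
$O(1/\eps^5)$ & $O(n^{2-\rho+\eps})$ & Theorem~\ref{thm:mpc}\\ \hline
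$O(1)$ & $\Omega(n^{2-\rho})$ & Observation~\ref{obs:lower}(a)
\end{tabular}
\caption{Exact DFD in MPC with local space $n^\rho$}\label{tbl:mpc}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Rounds & Total work & Reference\\ \hline
sequential & $O(n^2(\log\log n)^2/\log^2n)$ & \cite{CH26}\\ \hline
$O(\log n/\sigma)$ & $\tilde O(n^{2+\sigma})$ & \cite{BFFF26}\\ \hline
$O(\log n/\eps)$ & $O(n^2/\log^{2-\eps}n)$ & Theorem~\ref{thm:pram}\\ \hline
$\Omega(\log n/\log\log n)$ & $n^{O(1)}$ & Observation~\ref{obs:lower}(b)
\end{tabular}
\caption{Exact DFD in CRCW PRAM}\label{tbl:pram}
\end{table}

In the MPC model we merge $n^{\Omega(1)}$ strips at once (Section~\ref{sec:compose}). If every boundary vertex lay on a path through all the strips, this would only require composing monotone maps. The difficulty lies in the dead ends: deleting one may create others. We show that dead regions grow out of \emph{seeds} along the trajectories of two families of monotone maps. We sort the seeds by their trajectories and give each machine a consecutive group. A new seed can then arise only where two groups touch. Each such phase reduces the number of seeds by a polynomial factor, so a constant number of phases suffices.

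\begin{theorem}\label{thm:mpc}
Let $0<\eps\le\rho<1$ be constants. There is a deterministic MPC algorithm with local space $O(n^\rho)$ that computes the DFD of two curves of length $n$ in $O(1/\eps^5)$ rounds and $O(n^{2-\rho+\eps})$ total space. It accesses the points only by evaluating and comparing distances, and so it applies to any metric whose points take $O(1)$ words.
\end{theorem}

In the PRAM model, the factor $n^\sigma$ in~\cite{BFFF26} pays for testing $n^\sigma$ thresholds separately. We instead merge two strips for \emph{all} thresholds together, in $O(1)$ rounds (Section~\ref{sec:timed}). The work is nearly linear in the size of the boundaries plus the number of entries that are still candidates for the answer. A constant number of batches of decisions makes both quantities small enough.

\begin{theorem}\label{thm:pram}
Let $d\ge1$ and $0<\eps<1$ be constants. There is a deterministic common CRCW PRAM algorithm that computes the DFD of two curves of length $n$ in $\mathbb R^d$ in $O(\log n/\eps)$ rounds and $O(n^2/\log^{2-\eps}n)$ total work.
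\end{theorem}

Two simple lower bounds, proved in Appendix~\ref{app:lower}, limit further improvement.

\begin{observation}\label{obs:lower}
(a) Consider a deterministic $O(1)$-round MPC algorithm for the DFD in arbitrary metrics that learns about the points only by evaluating distances between points stored on the same machine. With local space $O(n^\rho)$, it needs total space $\Omega(n^{2-\rho})$.
(b) A CRCW PRAM with polynomially many processors needs $\Omega(\log n/\log\log n)$ rounds for the DFD, even when $d=1$.
\end{observation}

\begin{remark}
Several ingredients come from earlier work. The crossing-path property, the four arrays that describe a strip, and the pairwise merge of two strips are from~\cite{AG95,BFFF26}, and multi-pivot search is used in~\cite{BFFF26}. Lemma~\ref{lem:traj} is close to connectivity in an embedded planar forest~\cite{CZ24}; we prove it directly, by a coarsen-and-refine recursion in the spirit of~\cite{Bod96}. The way our dead regions merge resembles the rectangle process of bootstrap percolation~\cite{AL88}. The point location and table lookups of Section~\ref{sec:pram} follow~\cite{AAKS14,CH26}. The idea of making candidate entries rare, and then treating their neighborhoods by brute force, is due to Chan and Hair~\cite{CH26}. The main new ingredients are Lemmas~\ref{lem:dead} and~\ref{lem:timed}.
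\end{remark}

\section{Preliminaries}
Let $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ be curves in $\mathbb R^d$, with $d$ constant, and put $M[i,j]=\|a_i-b_j\|$. A \emph{walk} leads from $M[1,1]$ to $M[n,n]$ by steps that increase $i$, $j$, or both by one. The distance $\dfd(A,B)$ is the minimum, over all walks, of the largest entry visited. In particular, it is an entry of $M$. We assume throughout that $n$ is sufficiently large.

\para{The decision version.}
We arrange $M$ by antidiagonals. Let $X=\{-n,\dots,n\}$. For $2\le\ell\le2n$, \emph{layer} $\ell$ consists of the vertices $(\ell,x)$ with $x\in X$. The entry $M[i,j]$ is placed at $(i+j,i-j)$. Vertices with $\ell-x$ odd are \emph{connectors}, and represent diagonal steps. Every vertex $(\ell,x)$ has an edge to $(\ell+1,x)$. If it is not a connector, it also has edges to $(\ell+1,x\pm1)$. No two edges cross.

For a threshold $\delta$, a vertex is \emph{open} if it is a connector or holds an entry that is at most $\delta$. The \emph{strip} $[\ell,\ell']$ consists of the layers $\ell,\dots,\ell'$, and has \emph{width} $\ell'-\ell$. Its relation $R_\delta[\ell,\ell']\subseteq X\times X$ contains $(x,x')$ if a path of open vertices leads from $(\ell,x)$ to $(\ell',x')$. Relations of consecutive strips compose to the relation of their union, and
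\[
\dfd(A,B)\le\delta\iff(0,0)\in R_\delta[2,2n].
\]
Along a path in a strip of width $w$, the coordinate $x$ changes by at most $w$.

\para{Staircase relations.}
For a relation $R\subseteq U\times V$ between ordered sets, we write $R(u)$ and $R^{-1}(v)$ for the neighborhoods, $\dom R$ and $\ran R$ for the domain and range, and $PQ$ for the composition that applies $P$ first. Let $R^+$ be the set of pairs $(u,v)$ such that some $(u',v')\in R$ has $u'\le u$ and $v'\ge v$. Define $R^-$ in the same way with both inequalities reversed.

\begin{definition}
$R$ is a \emph{staircase relation} if, whenever $u\le u'$, $v\le v'$ and $(u,v'),(u',v)\in R$, we also have $(u,v),(u',v')\in R$. Its \emph{description} consists of the four arrays $\min R(u)$, $\max R(u)$, $\min R^{-1}(v)$ and $\max R^{-1}(v)$, with a special symbol for empty neighborhoods.
\end{definition}

The property is preserved by transposition, by reversing both orders, and by restriction to subsets of $U$ and $V$.

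\begin{observation}[crossing paths]\label{obs:stair}
A composition of staircase relations is a staircase relation. Moreover, every staircase relation $R$ satisfies the following.
\begin{enumerate}
\item[(a)] The functions $\min R(u)$ and $\max R(u)$ are nondecreasing on $\dom R$.
\item[(b)] $R(u)=[\min R(u),\max R(u)]\cap\ran R$ for every $u\in\dom R$.
\item[(c)] $R=R^+\cap R^-\cap(\dom R\times\ran R)$.
\end{enumerate}
\end{observation}
\begin{proof}
Consider paths $u\to y'\to v'$ and $u'\to y\to v$ with $u\le u'$ and $v\le v'$. If $y\le y'$, the first relation contains $(u,y)$ and $(u',y')$. Otherwise, the second contains $(y',v)$ and $(y,v')$. In both cases the composition contains $(u,v)$ and $(u',v')$.

For (a), if $u<u'$ and $\max R(u)>\max R(u')$, the definition gives $(u',\max R(u))\in R$, a contradiction. Minima are symmetric. For (b), let $(u',v)\in R$ with $v$ in the interval. Apply the definition to this pair and $(u,\min R(u))$ if $u'\le u$, or to this pair and $(u,\max R(u))$ otherwise. Finally, if $(u,v)$ belongs to the right side of (c), then $\min R(u)\le v\le\max R(u)$ by (a), and (b) applies.
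\end{proof}

Since no two edges of our graph cross, every $R_\delta[\ell,\ell']$ is a staircase relation.

\subsection*{Models of computation}
\para{PRAM:} As in~\cite{BFFF26}, processors run synchronously on a shared memory, and concurrent writes to a cell must agree. A word holds a real number or an $O(\log n)$-bit integer, and standard operations take unit time. Distances are compared through their squares. Our algorithm uses $n^{O(1)}$ memory addresses, which need not be initialized.

\para{MPC:} Each machine has $O(S)$ words of memory, where $S=\lfloor n^\rho\rfloor$. In one round it computes locally, and then sends and receives $O(S)$ words. The total space is the sum of all the memories. Our local computations take polynomial time.

\para{Useful procedures.}
In MPC, $n^{O(1)}$ records of at most $\sqrt S$ words each can be sorted deterministically in $O(1/\rho)$ rounds and linear total space. The same holds for prefix sums, aggregation by key, and batches of lookups or successor queries~\cite{Goo99,GSZ11}.

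On the PRAM, $N$ items can be sorted in $O(\log N)$ rounds and $O(N\log N)$ work~\cite{Col88}. Prefix sums take $O(\log N)$ rounds and $O(N)$ work. In a binary array of length $N$, the nearest $1$ on either side of every position can be found in $O(\log\log N)$ rounds and $O(N)$ work~\cite{BSV93}.

\section{Composing many relations in the MPC model}\label{sec:compose}
Let $\gamma=\eps/C$, where $C$ is a large absolute constant, and let $r=\lceil n^\gamma\rceil$. Each procedure in this section works on $k+1\le r+1$ ordered sets of $O(n)$ elements each. It uses $nr^{O(1)}$ total space and assigns tasks of size $r^{O(1)}$ to machines. These exponents are absolute constants, so we can choose $C$ to make every such factor at most $n^{\eps/3}\le\sqrt S$.

\subsection{Following monotone maps}
Let $V_0,\dots,V_k$ be nonempty ordered sets, and let $f_i:V_{i-1}\to V_i$ be nondecreasing maps. The \emph{trajectory} of $u\in V_i$ is $(u_i,\dots,u_k)$, where $u_i=u$ and $u_j=f_j(u_{j-1})$. The \emph{trajectory order} $\prec$ sorts the elements of all the sets lexicographically by the keys $(u_k,u_{k-1},\dots,u_i,\infty,\dots,\infty)$.

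\begin{observation}\label{obs:order}
Every element precedes its image. If $u\prec v$, then $u_j\le v_j$ whenever both are defined.
\end{observation}
\begin{proof}
The first statement is immediate from the keys. If $u_j>v_j$, then $u_h\ge v_h$ for all $h\ge j$ by monotonicity, and so $v\prec u$.
\end{proof}

\begin{lemma}\label{lem:traj}
All the trajectories can be computed in $O(1/\gamma^2)$ rounds.
\end{lemma}
\begin{proof}
If every $V_i$ has at most $r$ elements, one machine solves the problem. Otherwise, split each $V_i$ into \emph{blocks} of $r$ consecutive elements, the last possibly smaller. For a block $D$ of $V_{i-1}$, let $\bar f_i(D)$ be the block containing $f_i(\max D)$. These maps are nondecreasing. Compute their trajectories recursively, and sort all the blocks in trajectory order. The recursion has depth $O(1/\gamma)$, so it remains to finish in $O(1/\gamma)$ further rounds.

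Call $(u,f_i(u))$ an \emph{arc} with \emph{head} $f_i(u)$. Let $P$ be a prefix of the sorted blocks. We claim that the arcs with exactly one end in $P$ have at most $2rk$ distinct heads. By Observation~\ref{obs:order}, $P$ contains an initial segment of the blocks of each $V_i$. Let $F_i$ be the first block of $V_i$ outside $P$, if there is one. Consider an element $u$ in a block $D$ of $V_{i-1}$.
\begin{itemize}
\item Suppose that $u$ is in $P$ and $f_i(u)$ is not. Then $D\prec F_i$, so $\bar f_i(D)\le F_i$. Since $f_i(u)\le f_i(\max D)$, we get $f_i(u)\in F_i$.
\item Suppose that $f_i(u)$ is in $P$ and $u$ is not. The block $\bar f_i(F_{i-1})$ follows $F_{i-1}$ in trajectory order, so it is outside $P$. Hence $f_i(u)<f_i(\max F_{i-1})$, which forces $u\in F_{i-1}$.
\end{itemize}
Each case gives at most $r$ heads for each $i$, proving the claim.

Build an $r$-ary tree of height $O(1/\gamma)$ whose leaves are the sorted blocks, and identify a node $Y$ with the union of its blocks. A \emph{terminal} of $Y$ is the head of an arc with exactly one end in $Y$. Since $Y$ is a difference of two prefixes, it has at most $4rk$ terminals. Tag each element with the rank of its block, and with the least and greatest ranks of blocks containing its preimages. The tags determine whether an element inside $Y$ is a terminal of $Y$.

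The \emph{summary} of $Y$ lists its terminals. For each terminal inside $Y$, it also lists the trajectory up to the first element outside $Y$, or to its end. A summary has $O(rk^2)$ words. Every terminal of $Y$ is a terminal of one of its children, and a trajectory can enter a child only at a terminal of that child. One machine can therefore compute the summary of $Y$ from those of its children. We do this from the leaves up.

We then go down the tree. A node $Y$ receives the full trajectories of its terminals that lie outside $Y$; the root has none. Using the summaries of its children, it completes the trajectories of all their terminals and passes them down. At a leaf, the image of every element is a terminal outside the leaf, so all trajectories are now known.
\end{proof}

\subsection{Removing dead ends}
An \emph{interval system} consists of ordered layers $W_0,\dots,W_k$, where $W_i$ is identified with $\{1,\dots,|W_i|\}$. The numbers $0,\dots,|W_i|$ are the \emph{cuts} of layer $i$. Each $v\in W_i$ with $i\ge1$ has two cuts $\alpha(v)\le\beta(v)$ of layer $i-1$, both nondecreasing in $v$. The in-neighbors of $v$ are $\alpha(v)+1,\dots,\beta(v)$. A vertex is \emph{live} if it is reachable from $W_0$, and \emph{dead} otherwise.

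Deleting vertices gives another interval system, in which a cut $c$ becomes the number of survivors among $1,\dots,c$. Deleting dead vertices does not affect which vertices are live.

\begin{lemma}\label{lem:dead}
The live vertices of an interval system can be found in $O(1/\gamma^3)$ rounds.
\end{lemma}

A \emph{seed} is a cut $c$ of a layer $i<k$ such that $\alpha(v)=\beta(v)=c$ for some $v\in W_{i+1}$. If there are no seeds, then every vertex outside $W_0$ has an in-neighbor, and all vertices are live. We will delete dead vertices until this happens.

Define nondecreasing maps from the cuts of layer $i-1$ to the cuts of layer $i$ by
\[
f_i(c)=|\{v\in W_i:\alpha(v)<c\}|,\qquad g_i(c)=|\{v\in W_i:\beta(v)\le c\}|.
\]
For $v\in W_i$, monotonicity gives
\begin{equation}\label{eq:image}
[\alpha(v),\beta(v)]\subseteq[c,c']\iff f_i(c)<v\le g_i(c').
\end{equation}

For a set $Z$ of seeds we define families $\J_0(Z),\dots,\J_k(Z)$ of closed real intervals. Take the union of the seeds of $Z$ in layer $i$, viewed as points, and the intervals $[f_i(c),g_i(c')]$ for $[c,c']\in\J_{i-1}(Z)$. An interval with $f_i(c)>g_i(c')$ is omitted, and for $i=0$ we take only the points. Let $\J_i(Z)$ be the set of connected components of this union. We say that $Z$ \emph{covers} $v\in W_i$ if $[v-1,v]$ is contained in a member of $\J_i(Z)$.

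All endpoints are integers. Thus, by~\eqref{eq:image}, a vertex $v\in W_i$ is covered exactly when $i\ge1$ and $[\alpha(v),\beta(v)]$ is contained in a member of $\J_{i-1}(Z)$. Induction on $i$ now gives two facts.
\begin{enumerate}
\item[(i)] Every covered vertex is dead, because all its in-neighbors are covered.
\item[(ii)] Every left endpoint in $\J_i(Z)$ lies on the $f$-trajectory of a seed in $Z$. Every right endpoint lies on the $g$-trajectory of a seed in $Z$.
\end{enumerate}
By (ii), a machine that holds both trajectories of every seed in $Z$ can compute all the families $\J_i(Z)$. Each family has at most $|Z|$ members.

\para{One phase.} Compute the $f$- and $g$-trajectories of all cuts by Lemma~\ref{lem:traj}. Sort the seeds in the trajectory order of $f$, and split them into consecutive groups $Z_1,\dots,Z_q$ of $r^2$ seeds, the last possibly smaller. Compute the families of each group on one machine. Finally, delete every vertex that is covered by some group, and renumber. This last step only needs sorting, prefix sums and lookups.

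\begin{claim}\label{clm:seeds}
After the phase there are at most $k(q-1)$ seeds.
\end{claim}
\begin{proof}
Fix $i<k$. List the intervals of $\J_i(Z_1)$ from left to right, then those of $\J_i(Z_2)$, and so on. By (ii) and Observation~\ref{obs:order}, the left endpoints are nondecreasing along the whole list. Hence each connected component of the union of these intervals is formed by a consecutive part of the list. Call a component \emph{mixed} if it contains intervals from two groups. At most $q-1$ components are mixed. Every other component is a single member of one family, since the members of a family are disjoint and closed.

Let $v\in W_{i+1}$ be a survivor with no surviving in-neighbor, and consider its interval $[\alpha(v),\beta(v)]$ before the deletion. This interval lies in the union: either it is a seed, or all its unit segments belong to covered vertices. It is therefore contained in one component $J$. If $J$ were a member of some $\J_i(Z_h)$, then $Z_h$ would cover $v$. So $J$ is mixed.

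The deletion turns all the cuts in $J$ into a single cut. Thus each mixed component accounts for at most one new seed in layer $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dead}]
By (i), a phase deletes only dead vertices. If it starts with $z>0$ seeds, then $q-1<z/r^2$, so fewer than $kz/r^2\le z/r$ seeds remain. After $O(1/\gamma)$ phases there are none. Each phase takes $O(1/\gamma^2)$ rounds.
\end{proof}

\subsection{Computing the composition}
\begin{lemma}\label{lem:compose}
Given the descriptions of $k\le r$ staircase relations $R_1,\dots,R_k$ on $X\times X$, the description of $R=R_1R_2\cdots R_k$ can be computed in $O(1/\gamma^3)$ rounds and $nr^{O(1)}$ total space.
\end{lemma}
\begin{proof}
A \emph{full path} is a sequence $u_0,\dots,u_k$ with $(u_{i-1},u_i)\in R_i$ for all $i$. Put $W_0=\dom R_1$, $W_k=\ran R_k$, and $W_i=\ran R_i\cap\dom R_{i+1}$ for $0<i<k$. Every full path lies in these sets.

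For $v\in W_i$ with $i\ge1$, let $\alpha(v)$ count the elements of $W_{i-1}$ smaller than $\min R_i^{-1}(v)$. Let $\beta(v)$ count those that are at most $\max R_i^{-1}(v)$. By Observation~\ref{obs:stair}(a),(b), this is an interval system whose edges are the restrictions of the relations $R_i$. Apply Lemma~\ref{lem:dead} to it, and also to the system obtained from the transposed relations in reverse order. Intersecting the results gives the sets $U_i\subseteq W_i$ of elements that lie on full paths.

We have $\dom R=U_0$, and we are done if this set is empty. Otherwise, for $u\in U_{i-1}$, let $h_i(u)=\min(R_i(u)\cap U_i)$. By Observation~\ref{obs:stair}(b), this is the first element of $U_i$ that is at least $\min R_i(u)$, so a successor query finds it. The maps $h_i$ are nondecreasing, by part (a) applied to the restricted relations. Induction on $i$ shows that every full path satisfies $u_i\ge h_i(\cdots h_1(u_0))$. Thus $\min R(u_0)=h_k(\cdots h_1(u_0))$, which Lemma~\ref{lem:traj} computes. The other three arrays are symmetric.
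\end{proof}

\section{Computing the DFD in the MPC model}
\subsection{The decision problem}
\begin{lemma}\label{lem:mpcdec}
Given $\delta$, we can decide whether $\dfd(A,B)\le\delta$ in $O(1/\gamma^4)$ rounds and $r^{O(1)}n^2/S$ total space.
\end{lemma}
\begin{proof}
Cut the graph into $O(n/S)$ strips of width at most $S$. Assign one machine to each strip and each range of $S$ consecutive coordinates in $X$. The paths in this strip that start or end in this range involve only $O(S)$ consecutive points of each curve. The machine fetches those points, and computes its part of the description by sweeping the layers in $O(S)$ space. This uses $O(n^2/S^2)$ machines.

Now merge consecutive strips in groups of at most $r$, using Lemma~\ref{lem:compose}. After $O(1/\gamma)$ levels we have the description of $R_\delta[2,2n]$. Observation~\ref{obs:stair}(b) tells us whether it contains $(0,0)$.
\end{proof}

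\subsection{Optimization}
We use a multi-pivot search. Since we cannot store all $n^2$ distances, the pivots are chosen from local samples.

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Maintain values $\delta^-<\dfd(A,B)\le\delta^+$, initially $-\infty$ and $\infty$. An entry of $M$ is a \emph{candidate} if it lies strictly between them. Let $z$ be the number of candidates. If $z=0$, the answer is $\delta^+$.

Otherwise, divide $M$ into tiles of size at most $S\times S$, and give each tile to a machine that holds the corresponding $O(S)$ points. Suppose that a tile has $z'>0$ candidates. By scanning the tile repeatedly, its machine finds the candidates of ranks $\lceil jz'/r\rceil$ for $j=1,\dots,r$. It reports these as samples, each of mass $z'/r$. If an interval contains samples of total mass $y$ from this tile, then it contains at most $y+z'/r$ of the tile's candidates.

Sort all the samples. For $j=1,\dots,r$, let the $j$-th pivot be the first sample at which the cumulative mass reaches $jz/r$. An open interval without pivots has sample mass at most $z/r$. Summing over the tiles, it contains at most $2z/r$ candidates.

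Run Lemma~\ref{lem:mpcdec} on all the pivots in parallel, and update $\delta^-$ and $\delta^+$. At most $2z/r$ candidates remain, so the search ends after $O(1/\gamma)$ iterations. In total we use $O(1/\gamma^5)=O(1/\eps^5)$ rounds and $r^{O(1)}n^2/S=O(n^{2-\rho+\eps})$ space.
\end{proof}

\section{Merging strips for all thresholds at once}\label{sec:timed}
We turn to the PRAM. The following primitive uses standard ideas and is proved in Appendix~\ref{app:pram}.

\begin{lemma}\label{lem:dominance}
Suppose that we are given $N\le n^{O(1)}$ planar points with values, and $N$ axis-parallel query quadrants. All coordinates and values are $O(\log n)$-bit integers. The minimum (or maximum) value in every quadrant can be found in $O(1)$ rounds and $O(N\log^4n)$ work.
\end{lemma}

A \emph{growing relation} is a sequence $R_0\subseteq R_1\subseteq\dots\subseteq R_T$ of staircase relations on $X\times X$, where $T\le n^2$. We call the index \emph{time}. For a list $E$ of timed pairs $(u,v,t)$, let $E_t$ be the set of its pairs with time at most $t$.

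\begin{definition}
A \emph{sketch} of a growing relation consists of two arrays and two lists. The array $\td(u)$ gives the first time at which $u\in\dom R_t$, and $\tr(v)$ gives the first time at which $v\in\ran R_t$, with $\infty$ meaning never. The lists $E,F$ of timed pairs satisfy $E_t^+=R_t^+$ and $F_t^-=R_t^-$ for every $t$. The \emph{size} of the sketch is $|X|+|E|+|F|$.
\end{definition}

By Observation~\ref{obs:stair}(c), the first time at which $(u,v)\in R_t$ is the maximum of $\td(u)$, $\tr(v)$, and the answers to two quadrant queries, one in each list.

\begin{lemma}\label{lem:timed}
Given sketches of $O(n)$ growing relations, of total size $N\le n^{O(1)}$, a sketch of their composition at every time can be computed in $O(\log n)$ rounds and $O(N\log^5n)$ work.
\end{lemma}

The main point is that sizes add under composition. Let $G,H$ be lists of timed pairs, and give each $y\in X$ a time $\mu(y)$. A \emph{link} consists of $(u,y_1,t_1)\in G$, an element $y$ with $\mu(y)<\infty$, and $(y_2,v,t_2)\in H$, such that $y_2\le y\le y_1$. Its \emph{outcome} is $(u,v,\max\{t_1,\mu(y),t_2\})$.

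\begin{claim}\label{clm:join}
Two batches of quadrant queries produce a list $G\bowtie H$ of at most $|G|+|X|+|H|$ outcomes with the following property. For every outcome $(u,v,t)$, the list contains some $(u',v',t')$ with $u'\le u$, $v'\ge v$ and $t'\le t$.
\end{claim}
\begin{proof}
For each member of $G$, $X$ or $H$, let $t$ be its time. Consider the links that contain it and whose other two members have time at most $t$. If there are any, one of them both minimizes $u$ and maximizes $v$, and we find it as follows, using only members of time at most $t$.
\begin{itemize}
\item For $(u,y_1,t)\in G$, take the largest $y\le y_1$. Then take the largest $v$ among pairs with $y_2\le y$.
\item For $(y_2,v,t)\in H$, take the smallest $y\ge y_2$. Then take the smallest $u$ among pairs with $y_1\ge y$.
\item For $y\in X$, take the smallest $u$ among pairs with $y_1\ge y$, and the largest $v$ among pairs with $y_2\le y$.
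\end{itemize}
Each choice is a quadrant query in one coordinate and time. Put the resulting outcome, whose time is $t$, in the list. Given any link, the outcome chosen for its latest member has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:timed}]
We first merge the sketches of two growing relations $P$ and $Q$ into a sketch of $R_t=P_tQ_t$. Put $\mu(y)=\max\{\tr_P(y),\td_Q(y)\}$. Then
\[
(u,v)\in R_t^+\iff\text{some $y$ has }\mu(y)\le t,\ (u,y)\in P_t^+\text{ and }(y,v)\in Q_t^+.
\]
For the forward direction, take the middle vertex of a path witnessing $(u,v)\in R_t^+$. For the converse, Observation~\ref{obs:stair}(a) gives $\min P_t^{-1}(y)\le u$ and $\max Q_t(y)\ge v$, and these two elements form a pair of $R_t$. The right side says exactly that some link between $E^P$ and $E^Q$ has an outcome $(u',v',t')$ with $u'\le u$, $v'\ge v$ and $t'\le t$. We may therefore take $E^R=E^P\bowtie E^Q$. Reversing the order of $X$ gives $F^R$.

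Next, by Observation~\ref{obs:stair}(c),
\[
u\in\dom R_t\iff\td_P(u)\le t\text{ and some $y$ has }\mu(y)\le t\text{ and }(u,y)\in P_t^+\cap P_t^-.
\]
Let $H$ be $F^P$ with its pairs transposed. The condition on $y$ holds exactly when $E^P\bowtie H$ contains some $(u',u'',t')$ with $u'\le u\le u''$ and $t'\le t$. The least such $t'$ is the answer to a quadrant query, which gives $\td_R(u)$. The array $\tr_R$ is symmetric.

Perform these merges along a balanced binary tree. Allowing void entries, a merged list has length exactly $|X|$ plus the lengths of the two old lists. Thus every level has total size $O(N)$. All lengths are known in advance, so processors can be allocated once, by prefix sums. By Lemma~\ref{lem:dominance}, each level takes $O(1)$ rounds and $O(N\log^4n)$ work.
\end{proof}

\section{Computing the DFD in the PRAM model}\label{sec:pram}
We use the parameters
\[
q=\lceil\log n\rceil^{63},\qquad m=q\lceil\log n\rceil^3,\qquad \tau=\left\lfloor\frac{c\log n}{\log\log n}\right\rfloor,
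\]
where $c>0$ is a small constant depending on $d$. Let $w\in[\log^7n,2\log^7n)$ be $\tau^2$ times a power of two. Repeating the last point of each curve does not change the DFD, so we may assume that $w$ divides $2n-2$.

The next lemma is the point location method of Dobkin and Lipton~\cite{DL76}. Appendix~\ref{app:pram} gives the parallel construction.

\begin{lemma}\label{lem:locate}
Given at most $m$ points in $\mathbb R^d$, we can build a decision tree of depth $O(\log m)$ in $O(\log m)$ rounds and $m^{O(1)}$ work. It has $m^{O(1)}$ leaves, each storing a permutation of the points. A query $y\in\mathbb R^d$ reaches a leaf whose permutation sorts the points by distance from $y$.
\end{lemma}

Split $A$ into blocks of $m$ consecutive points, the last possibly smaller. Build a tree for each block, and locate every point of $B$ in every tree. This partitions the entries of $M$ into $L=n\lceil n/m\rceil$ \emph{sorted lists}, each with constant-time random access. The work is $O(nm^{O(1)}+L\log m)=O(n^2/\log^2n)$.

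\subsection{The decision problem}
\begin{lemma}\label{lem:strips}
Cut the graph into strips of width $w$. Given $\delta$, the descriptions of all their relations can be computed in $O(\log n)$ rounds and $O(n^2/\tau^2)$ work.
\end{lemma}
\begin{proof}
For each block and each $b_j$, use binary search to count the entries of their sorted list that are at most $\delta$. This count and the leaf reached by $b_j$ form the \emph{name} of $b_j$ for that block. A name has $O(\log\log n)$ bits, and determines which points of the block are within distance $\delta$ of $b_j$. Pack the names of every $\tau$ consecutive points into a word. Indices outside $\{1,\dots,n\}$ get a reserved name.

We first handle strips of width $\tau^2$. In a strip starting at layer $\ell_0$, label $(\ell,x)$ by $x_0-x$, where $x_0$ is the least coordinate such that an open path leads from $(\ell_0,x_0)$ to $(\ell,x)$. Use the label $\bot$ if there is none. The labels in the last layer give the array $\min R^{-1}$, and symmetric sweeps give the other three arrays. A label has $O(\log\log n)$ bits, so we pack $\tau$ consecutive labels into a word.

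A word of labels in layer $\ell+\tau$ is determined by three words in layer $\ell$ and by the open entries in an $O(\tau)\times O(\tau)$ window of $M$. The points of $A$ in this window lie in at most two blocks. Hence the new word is a function of the window's first index in $A$ and of a \emph{key}. The key consists of the three words of labels, $O(1)$ words of names, and the window's offset and parity. It has $O(\tau\log\log n)$ bits, which is at most $\frac12\log n$ if $c$ is small enough.

Tabulate this function. There are $O(n^{3/2})$ table entries, each computed in $O(\tau)$ rounds and $\tau^{O(1)}$ work. We can then sweep all the strips in $\tau$ steps, with $O(n^2/\tau^2)$ lookups in total. Initializing the first layers and unpacking the last layers takes $O(\tau)$ rounds and $O(n^2/\tau^2)$ work.

We now double the width until it reaches $w$, using the merge of~\cite{BFFF26}. Given descriptions of $P$ and $Q$ and an element $u\in\dom P$, let $y$ be the first element of $\ran P\cap\dom Q$ with $y\ge\min P(u)$. If $y$ exists and $y\le\max P(u)$, then $\min(PQ)(u)=\min Q(y)$ by Observation~\ref{obs:stair}. Otherwise $u\notin\dom(PQ)$. The other arrays are symmetric. Using nearest-$1$ computations, a merge takes $O(\log\log n)$ rounds and $O(n)$ work. There are $O(\log\log n)$ levels, and the number of merges halves at each level.
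\end{proof}

For a staircase relation $R$, its \emph{extreme pairs} are the $O(n)$ pairs $(u,\min R(u))$, $(u,\max R(u))$ and $(\min R^{-1}(v),v)$. Their set has the same domain and range as $R$, and generates the same $R^+$ and $R^-$. A description therefore gives a sketch of size $O(n)$, with $T=0$. Applying Lemma~\ref{lem:timed} to the output of Lemma~\ref{lem:strips} costs $O((n^2/w)\log^5n)=O(n^2/\log^2n)$ work. We obtain the following.

\begin{lemma}\label{lem:pramdec}
Given $\delta$, we can decide whether $\dfd(A,B)\le\delta$ in $O(\log n)$ rounds and $O(n^2/\tau^2)$ work.
\end{lemma}

\subsection{Optimization}
\begin{proof}[Proof of Theorem~\ref{thm:pram}]
We proceed in three steps.

\para{Step 1: Make the candidates rare.}
Sample every $(m/q)$-th entry of each sorted list. Sort the at most $qL$ samples, using $O(qL\log n)=O(n^2/\log^2n)$ work, and take every $L$-th sample as a pivot. There are at most $q$ pivots. An open interval without pivots contains fewer than $L$ samples. A list with $y$ samples in this interval has at most $(y+1)m/q$ entries in it. The interval therefore contains at most $2Lm/q=O(n^2/q)$ entries of $M$.

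Search among the pivots with Lemma~\ref{lem:pramdec}, testing $p=\lceil\log^{\eps/2}n\rceil$ evenly spaced pivots at a time. This takes $O(\log q/\log p)=O(1/\eps)$ batches. It uses $O(\log n/\eps)$ rounds and $O(pn^2/(\eps\tau^2))=O(n^2/\log^{2-\eps}n)$ work. We obtain values $\delta^-<\dfd(A,B)\le\delta^+$, possibly infinite, with $T=O(n^2/q)=O(n^2/w^9)$ candidates strictly between them.

\para{Step 2: Sketch the strips.}
The candidates form a contiguous part of each sorted list, so binary searches and prefix sums list them. Sort them as $\delta_1\le\dots\le\delta_T$, and put $\delta_0=\delta^-$. Each strip $[\ell,\ell+w]$ defines a growing relation $R_t=R_{\delta_t}[\ell,\ell+w]$. Compute the descriptions of all the relations $R_0$ by Lemma~\ref{lem:strips}.

Call a vertex $(\ell,u)$ in the first layer of a strip \emph{affected} if the strip contains a candidate whose coordinate is within $w$ of $u$. There are $O(Tw)$ affected vertices. The paths from one of them stay among $O(w^2)$ vertices of the strip. Repeated $(\min,\max)$ matrix squaring on these vertices finds, for each $v$, the least threshold at which $(u,v)$ enters the relation. This takes $O(\log^2w)$ rounds and $O(w^7)$ work per affected vertex. A binary search converts each threshold to the first time $t$ with $(u,v)\in R_t$, if there is one. The total work is $O(Tw^8)=O(n^2/w)$.

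For each strip, let $E=F$ consist of these timed pairs, together with the extreme pairs of $R_0$ at time $0$. Then $E_t\subseteq R_t$. Every pair of $R_t\setminus R_0$ belongs to $E_t$, because a path witnessing it passes through a candidate, and so starts at an affected vertex. It follows that $E_t^+=R_t^+$ and $E_t^-=R_t^-$, and that $E_t$ has the same domain and range as $R_t$. Sorting $E$ by each coordinate gives $\td$ and $\tr$. The sketches have total size $O(n^2/w+Tw^2)=O(n^2/w)$.

\para{Step 3: Merge.}
Apply Lemma~\ref{lem:timed}, and find the first time $t$ at which $(0,0)\in R_{\delta_t}[2,2n]$. The DFD is an entry of $M$ in $(\delta^-,\delta^+]$. It therefore equals $\delta_t$ if such a time exists, and $\delta^+$ otherwise. This step takes $O(\log n)$ rounds and $O((n^2/w)\log^5n)=O(n^2/\log^2n)$ work.
\end{proof}

\begin{remark}
Geometry is used only to obtain the sorted lists and their short names. For an arbitrary metric with constant-time distances, sort each list directly, take $w$ to be a power of two, and start the doubling in Lemma~\ref{lem:strips} at width $1$. The same proof then gives $O(\log n/\eps)$ rounds and $O(n^2\log^\eps n)$ work.
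\end{remark}

\section*{Conclusion}
The exact DFD of general curves can be computed in a constant number of MPC rounds with strongly subquadratic total space. It can also be computed in logarithmic PRAM time with almost the work of the best known sequential algorithm. Neither result is completely tight.

In MPC, we do not know whether total space $O(n^{2-\rho})$ is possible in a constant number of rounds. We also do not know whether $O(1/\rho)$ rounds suffice; our algorithm takes $O(1/\rho^5)$ rounds when $\eps=\Theta(\rho)$.

On the PRAM, our work exceeds the bound of~\cite{CH26} by a factor of at most $\log^\eps n$. A factor of $\log\log n$ also separates our number of rounds from the lower bound. We do not know how to obtain $o(\log n)$ rounds even for the decision problem with polynomial work.

\appendix
\section{The PRAM primitives: missing proofs}\label{app:pram}
\begin{proof}[Proof of Lemma~\ref{lem:dominance}]
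We treat minima, by a prefix-marking method in the style of~\cite{FRW88}. Shift all numbers to be nonnegative and write the values with a common number of bits. A \emph{box} is a product of two dyadic intervals. Each point lies in $O(\log^2n)$ boxes, and each quadrant is a union of $O(\log^2n)$ boxes.

For each point, each box $D$ containing it, and each binary prefix $\pi$ of its value, mark the memory cell addressed by $(D,\pi)$. A point has the minimum value in $D$ exactly when its value has no prefix $\pi1$ for which $(D,\pi0)$ is marked. This is tested by one concurrent write. The points that pass the test write their common value to a cell addressed by $D$. Each query then reads the cells of its boxes and finds their minimum by comparing all pairs.

Every cell is cleared by the processors that will read it, before any marks or values are written. Hence no global initialization is needed. Simultaneous instances are kept apart by including their indices in the addresses.
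\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
For points $a$ and $a'$, the function $\|a-y\|^2-\|a'-y\|^2$ is affine in $y$. It suffices to build a ternary decision tree of depth $O(\log h)$ that determines the signs of $h$ affine functions of $d$ variables. We use induction on $d$; the case $d=0$ is trivial.

Each function that depends on $y_d$ is a nonzero multiple of $y_d-\phi(y_1,\dots,y_{d-1})$ for an affine function $\phi$. Build a tree for the $O(h^2)$ differences $\phi-\phi'$ and the functions that do not depend on $y_d$. At each leaf, the known signs determine the order of the values $\phi$, including ties. Attach to the leaf a balanced search for $y_d$ in this order. A leaf whose signs do not define an order is never reached, and is discarded.

For constant $d$, the depth is $O(\log h)$ and the size is $h^{O(1)}$. Each stage handles all its leaves in parallel and sorts by counting ranks, in $O(\log h)$ rounds and $h^{O(1)}$ work. The final permutations are computed in the same way.
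\end{proof}

\section{Lower bounds: missing proofs}\label{app:lower}
\begin{proof}[Proof of Observation~\ref{obs:lower}]
(a) Any assignment of distances in $\{1,2\}$ is a metric. Set $M[i,j]=1$ in the following three cases, and set all other distances to $2$:
\[
i\in\{1,n\};\qquad j\equiv1\ (\mathrm{mod}\ 4)\text{ and }i\le n-2;\qquad j\equiv3\ (\mathrm{mod}\ 4)\text{ and }i\ge3.
\]
A walk on entries of value $1$ can only reach entries with $i=1$ and entries of the second kind. The DFD is therefore $2$. Changing any one entry with $3\le i\le n-2$, $j<n$ and $j\equiv2\pmod4$ to $1$ makes the DFD equal to $1$. The algorithm must thus evaluate $\Omega(n^2)$ distances on this input. A machine evaluates $O(S^2)$ distinct distances per round, so $\Omega(n^2/S^2)$ machines are needed.

(b) Given bits $x_1,\dots,x_k$, let $A=(0,x_1,0,x_2,\dots,0,x_k,0)$. Let $B_j=(0,1,0,1,\dots,0,1,0)$ have $j$ ones, and pad it with zeros to the length of $A$. Two curves have DFD zero exactly when they agree after consecutive repetitions are removed. Hence $\dfd(A,B_j)=0$ exactly when $\sum_ix_i=j$. Testing all $0\le j\le k$ in parallel computes parity. With polynomially many processors, parity needs $\Omega(\log k/\log\log k)$ rounds on a CRCW PRAM~\cite{BH89}.
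\end{proof}

\end{document}
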